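# Roots of $\mathbb T$-varieties of arbitrary complexity over an arbitrary field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbf k$ be a field of characteristic exponent $p$, and let $\mathbb T$ be a split torus with character lattice $M$ and dual lattice $N$. Let $X$ be a normal variety with a faithful $\mathbb T$-action. This paper classifies the actions of the additive group $\mathbb G_a$ on $X$ that are normalized by $\mathbb T$. Such an action, if nontrivial, has a degree $e\in M$, called a *root* of $X$. It is *vertical* if it fixes the field $K_0=\mathbf k(X)^{\mathbb T}$, and *horizontal* otherwise. The *complexity* of $X$ is the transcendence degree of $K_0/\mathbf k$.

The toric case shows what kind of answer to expect. By Demazure [De], the actions have the form
$$\chi^m\mapsto\chi^m(1+\lambda\chi^ex)^{\langle m,\rho\rangle},$$
where $\rho$ is a ray of the fan with $\langle e,\rho\rangle=-1$. Every other ray imposes one inequality on $e$. There is one further condition on the fan, which is automatic in the affine and complete cases.

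For affine $X$ in characteristic zero, Liendo described the vertical actions in any complexity [Li2]. The horizontal actions were classified for $\mathbb C^\star$-surfaces in [FZ], and in complexity one over an algebraically closed field of characteristic zero in [Li, AL]. Langlois's thesis extends this to perfect fields [La, Theorems 5.6.12, 5.6.16], in joint work with Liendo [LL], and [La2] treats imperfect fields. Complete rational varieties of complexity one in characteristic zero are studied in [AHHL].

In higher complexity and characteristic zero, one has an existence criterion for affine cones [KPZ], the affine rulings of weighted projective planes [DR], and an integrability criterion for vector fields [DL]. To our knowledge, no general classification of horizontal actions was available in complexity at least two, even over $\mathbb C$.

Our results are the following.

- We classify the horizontal actions in every complexity and over every field, without assuming $X$ affine. See Theorem 4.7, and Corollary 4.11 for non-split tori.
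- The inequalities involve a numerical invariant of a divisor, its *depth*, for which Lemma 4.2 gives a finite formula. In positive characteristic it is not given by the order of a vector field, see Example 4.9.
- For affine $X$ we compute the ring of invariants. In complexity two we determine exactly when it is finitely generated, see Theorem 5.3.

To state the classification, we encode each $\mathbb T$-stable prime divisor of $X$ by a pair $(w,v)$, where $w$ is a valuation of $K_0$ and $v\in N_{\mathbb Q}$. If $X$ is given by a polyhedral divisor, these pairs come from its vertices and rays. Let $\mathcal P(X)$ be the set of these pairs. A *coloring* $c$ of $X$ consists of a subring $K[t]\subset K_0$, with $K\supset\mathbf k$ a field and $K(t)=K_0$ purely transcendental over $K$, and of a pair $(\operatorname{ord}_z,v_z)\in\mathcal P(X)$ for each closed point $z=(\pi_z)$ of $\operatorname{Spec}K[t]$. We require $v_z\in N$ except at the point $z_0=(t)$. Let $d$ be the denominator of $v_{z_0}$, and let $q$ be the largest power of $p$ dividing $d$. Put
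$$g_m=t^{-1/d-\langle m,v_{z_0}\rangle}\prod_{z\ne z_0}\pi_z^{-\langle m,v_z\rangle},\qquad \tau(w)=\sup_{a\in\bar K}\bar w(1-a/t),$$
where $\bar w$ extends $w$ to $\bar K(t)$. Let $\Phi_c(m)$ be the $\mathbf k$-vector space of all $\lambda\in K$ such that
$$w(\lambda g_m)+\langle m,v\rangle\ \ge\ \tau(w)/q\quad\text{for every uncolored }(w,v)\in\mathcal P(X).\tag{1.1}$$
We set $\Phi_c(m)=0$ if the exponent of $t$ in $g_m$ is not an integer.

**Theorem.** *Assume that $X$ is proper over an affine variety, for instance affine or complete. Then the horizontal $\mathbb G_a$-actions of degree $e$ on $X$ are in bijection with the pairs $(c,\lambda)$, where $c$ is a coloring of $X$ and*
$$0\ne\lambda\in\bigoplus_i\Phi_c(p^ie).$$

The action is given by formula (3.2). For arbitrary $X$, one adds the analogue of Demazure's condition on the fan.

In complexity one, (1.1) gives the inequalities of [La, La2]. In higher complexity the ruling $K\subset K_0$ is part of the data, and we do not enumerate the rulings. Some such input is to be expected, since for the trivial torus the theorem concerns all $\mathbb G_a$-actions on $X$.

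Section 2 fixes the notation for invariant valuations. Section 3 classifies the rational actions, and Section 4 determines which of them are regular. Section 5 treats rings of invariants and complexity two.

Throughout, a variety is an integral separated scheme of finite type over $\mathbf k$. A *$\mathbb T$-variety* is a normal variety with a faithful $\mathbb T$-action that is covered by stable affine open sets. The last condition is clear for affine varieties, and holds for geometrically normal ones by Sumihiro's theorem [Su]. In expressions involving $p^i$, the index $i$ runs over $\mathbb N$ if $p>1$, and equals $0$ if $p=1$.

## 2. $\mathbb T$-varieties and invariant valuations

We collect some standard facts about a $\mathbb T$-variety $X$.

**2.1.** Put $F=\mathbf k(X)$ and choose eigenfunctions $\chi^m$, multiplicative in $m\in M$. Then $F=\operatorname{Frac}K_0[M]$, and $\mathbf k[U]$ is a graded subring of $K_0[M]$ for each stable affine open set $U$. The elements $f\chi^m$ with $f\in K_0^\star$ are called *homogeneous*.

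All valuations are trivial on $\mathbf k$ and take values in $\mathbb Q$. The trivial valuation is denoted by $0$. A valuation $w$ of $K_0$ and a vector $v\in N_{\mathbb Q}$ define a valuation $\nu=(w,v)$ of $F$ by
$$\nu\Big(\sum f_m\chi^m\Big)=\min_m\big(w(f_m)+\langle m,v\rangle\big).$$
Let $\mathcal V$ be the set of these valuations. The *support* $|X|\subset\mathcal V$ consists of those having a center on $X$.

Any valuation $\mu$ of $F$ agrees on homogeneous elements with a unique $\mu^{\mathbb T}\in\mathcal V$. It has a center on $X$ if and only if $\mu^{\mathbb T}$ does, since both conditions mean nonnegativity on the homogeneous elements of some $\mathbf k[U]$.

**2.2.** The valuation of a stable prime divisor belongs to $\mathcal V$, because the symbolic powers of a graded prime ideal are graded. We rescale it so that either $w$ has value group $\mathbb Z$, or $w=0$ and $v$ is primitive. This defines $\mathcal P(X)\subset\mathcal V$. We use three facts.

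- A homogeneous element lies in $\mathbf k[U]$ if and only if it has nonnegative value at every stable prime divisor meeting $U$.
- If $(w,v)\in\mathcal P(X)$ and $w\ne0$, the residue field of $w$ has transcendence degree $\operatorname{trdeg}_{\mathbf k}K_0-1$. Indeed, the residue field of $(w,v)$ has transcendence degree at most $\operatorname{rank}M$ over it.
- The sets $\mathcal P$ of two equivariantly birational $\mathbb T$-varieties differ by finitely many elements.

**2.3.** Suppose that $X=\operatorname{Spec}A[Y,\mathfrak D]$ for a proper $\sigma$-polyhedral divisor $\mathfrak D=\sum\Delta_Z\cdot Z$ (see [AH], and [MN] for arbitrary fields). Then $A[Y,\mathfrak D]$ is cut out in $K_0[M]$ by the valuations $(\operatorname{ord}_Z,v)$, for the vertices $v$ of $\Delta_Z$, and $(0,\rho)$, for the rays $\rho$ of $\sigma$. By the theory of Krull rings, $\mathcal P(X)$ consists of the irredundant members of this family. See [PS] for their description by a bigness condition in characteristic zero.

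## 3. Rational actions of the additive group and colorings

This section depends only on the graded ring $K_0[M]$.

**3.1.** A *rational action* is a $\mathbf k$-homomorphism $\phi=\phi_x:F\to F(x)$ admitting an expansion $\phi(f)=\sum_{j\ge0}\partial^{(j)}(f)x^j$, with $\partial^{(0)}=\mathrm{id}$ and $\phi_y\circ\phi_x=\phi_{x+y}$. It is *normalized of degree $e$* if $\partial^{(j)}(K_0\chi^m)\subset K_0\chi^{m+je}$ for all $j,m$.

It defines a rational map $\alpha:\mathbb G_a\times X\dashrightarrow X$. The normalized actions on $X$ are the normalized rational actions for which $\alpha$ is a morphism. For affine $X$ these are the homogeneous LFIHDs (locally finite iterative higher derivations) of [La].

The next lemma provides a homogeneous slice. Its first step is a graded form of an argument of Koshevoi, recalled in [DL].

**Lemma 3.2.** *Let $\phi$ be a nontrivial normalized rational action, and put*
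$$\mathcal A=\{f\in K_0[M]\mid\phi(f)\in F[x]\},\qquad\mathcal K=\{f\in K_0[M]\mid\phi(f)=f\}.$$
*Every homogeneous element is a quotient of two homogeneous elements of $\mathcal A$. Moreover, $\mathcal A=\mathcal K[s]$ is a polynomial ring in a homogeneous element $s$, and $\phi(s)=s+\sum_ib_ix^{p^i}$ with $b_i\in\mathcal K$.*

*Proof.* Both rings are graded and stable under the $\partial^{(j)}$. The homogeneous elements of $\mathcal K$ are invertible in $\mathcal K$.

Let $f$ be homogeneous. Then $\phi(f)/f$ is a power series in $\chi^ex$ with coefficients in $K_0$. It is rational over $F$, hence over $K_0$, since rationality amounts to a linear recurrence. So $\phi(f)=P/Q$, where $P,Q\in F[x]$ are coprime, $Q$ is monic, and all nonzero coefficients are homogeneous. Applying $\phi_y$ to the coefficients gives a reduced expression of $\phi_{x+y}(f)$ over $F(y)$ with monic denominator. Another one is $P(x+y)/Q(x+y)$. Comparing them, we get $\phi_y(P(0))=P(y)$ and $\phi_y(Q(0))=Q(y)$. As $f=P(0)/Q(0)$, the first assertion follows.

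We now use the local slice theorem [CM, Lemma 2.2]. It says that if $\phi:R\to R[x]$ is a nontrivial $\mathbb G_a$-action on a domain and $\phi(s)$ has minimal positive degree, then $\phi(s)-s$ is an additive polynomial with invariant coefficients, and $R\subset R^{\mathbb G_a}[b^{-1}][s]$, where $b$ is the leading coefficient.

Apply it to $R=\mathcal A$. The degree of $\phi(f)$ is the maximum of the degrees for the homogeneous components of $f$, so we may take $s$ homogeneous. Then $b$ is homogeneous, hence invertible in $\mathcal K$. Finally, $s$ is transcendental over $\mathcal K$ because $\phi(s)$ has positive degree. ∎

The following definition extends the colorings of [AL] and [La, 5.6.13].

**Definition 3.3.** A *coloring of $K_0$* is a triple $c=(K,z_\infty,(v_z))$ satisfying these conditions.

1. $\mathbf k\subset K\subset K_0$ is a subfield such that $K_0$ is the function field of a projective line over $K$, and $z_\infty$ is a $K$-rational point of this line.
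2. The vectors $v_z\in N_{\mathbb Q}$ are indexed by the closed points $z\ne z_\infty$, and almost all are zero.
3. $v_z\in N$ for all $z$, except possibly one $K$-rational point $z_0$.

The valuations $(\operatorname{ord}_z,v_z)$ are the *colors*. We call $c$ a *coloring of $X$* if all its colors belong to $\mathcal P(X)$.

Let $W$ be a normal model of $K$. Comparing $X$ with $W\times\mathbb P^1\times\mathbb T$ as in 2.2, we see that $X$ has only finitely many colorings with given $K$ and $z_\infty$.

**Notation 3.4.** For each coloring we fix a coordinate $t$ with zero $z_0$ and pole $z_\infty$. If all the $v_z$ are integral, $z_0$ is chosen arbitrarily. Let $\pi_z\in K[t]$ be the monic irreducible polynomial of $z$. Let $d$ be the least positive integer with $dv_{z_0}\in N$, and let $q$ be its $p$-part. Put
$$\xi_m=\chi^m\prod_{z\ne z_0,z_\infty}\pi_z^{-\langle m,v_z\rangle},\qquad \ell(m,a)=d\,(a+\langle m,v_{z_0}\rangle).$$
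The linear form $\ell:M\times\mathbb Z\to\mathbb Z$ is surjective.

Let $\mathcal A_c$ be the $K$-span of the monomials $t^a\xi_m$ with $\ell(m,a)\ge0$, and $\mathcal K_c$ the $K$-span of those with $\ell(m,a)=0$. Fix a monomial $s$ with $\ell=1$. Then $\mathcal A_c=\mathcal K_c[s]$, and $s^d/t$ is a unit of $\mathcal K_c$. Every homogeneous element factors uniquely as
$$\kappa\,s^j\prod_{z\ne z_0,z_\infty}\pi_z^{n_z},\qquad\kappa\in\mathcal K_c\text{ homogeneous},\quad j,n_z\in\mathbb Z.\tag{3.1}$$
The colors take the values $j/d$ and $n_z$ on this element. So $\mathcal A_c$ is the subring of $K_0[M]$ on which all colors are nonnegative, and $\mathcal K_c$ is spanned by its units. In particular neither ring depends on $t$. The elements $s$ and $\pi_z$ in (3.1) are pairwise comaximal in $\mathcal A_c$.

Call $m\in M$ *admissible* if $\ell(m,a)=-1$ for some $a\in\mathbb Z$. In that case $t^a\xi_m=g_m\chi^m$, with $g_m$ as in the introduction. Let $e\in M$, and let $\lambda=(\lambda_i)$ be a nonzero finitely supported family in $K$, with $\lambda_i=0$ unless $p^ie$ is admissible. Define a $K$-homomorphism $\phi_{c,e,\lambda}:F\to F(x)$ by
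$$t^a\xi_m\mapsto t^a\xi_m\,(1+\beta)^{\ell(m,a)},\qquad\beta=\sum_i\lambda_i\,g_{p^ie}\,(\chi^ex)^{p^i}.\tag{3.2}$$

These homomorphisms exhaust the horizontal rational actions.

**Proposition 3.5.** *The map $(c,e,\lambda)\mapsto\phi_{c,e,\lambda}$ is a bijection onto the set of horizontal normalized rational actions. The action $\phi_{c,e,\lambda}$ has degree $e$, and its rings in Lemma 3.2 are $\mathcal A_c$ and $\mathcal K_c$.*

*Proof.* The map $\phi=\phi_{c,e,\lambda}$ fixes $\mathcal K_c$ and sends $s$ to $s+s\beta$, where $s\beta$ is an additive polynomial over $\mathcal K_c$. So it is a rational action, normalized of degree $e$. It is horizontal because it moves $t$.

The polynomials $\phi(s)$ and $\phi(\pi_z)$ are nonconstant and pairwise coprime in $F[x]$. Hence the image of (3.1) is a polynomial exactly when all exponents are nonnegative, and is constant exactly when they all vanish. Thus $\mathcal A=\mathcal A_c$ and $\mathcal K=\mathcal K_c$.

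The degree zero part $K[t]$ of $\mathcal A_c$ determines $K$ and $z_\infty$. The vectors $v_z$ are determined by
$$\min\{\operatorname{ord}_zf\mid f\chi^m\in\mathcal A_c\}=\lceil-\langle m,v_z\rangle\rceil.$$
So $\phi$ determines $c$, and then $\beta$, $e$ and $\lambda$. This proves injectivity.

Now let $\phi$ be a horizontal normalized rational action of degree $e$, and write $\mathcal A=\mathcal K[s']$ as in Lemma 3.2. Let $K$ be the degree zero part of $\mathcal K$, and let $L$ be the group of degrees of $\mathcal K$. By Lemma 3.2, the class of $\deg s'$ generates $M/L$. If it had infinite order, every homogeneous element would have the form $\kappa s'^j$ with $\kappa\in\mathcal K$. This would give $K_0=K$, which is excluded.

Let $d$ be its order, and choose a homogeneous $\kappa_0\in\mathcal K$ such that $t=s'^d/\kappa_0$ has degree zero. Let $H$ be the group of elements $\kappa s'^j$, with $\kappa\in\mathcal K$ homogeneous and $j\in\mathbb Z$. Its degree zero part is $K^\star t^{\mathbb Z}$. Each homogeneous element of $\mathcal A$ lies in $H\cdot K[t]$, so $K_0=K(t)$. Let $z_0$ and $z_\infty$ be the zero and the pole of $t$. We can write uniquely
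$$\chi^m=\xi_m\prod_{z\ne z_0,z_\infty}\pi_z^{n_z(m)},\qquad \xi_m=\kappa_ms'^{\,j(m)}\in H.$$
The maps $n_z$ and $j$ are linear, and $j$ is surjective modulo $d$. Put $v_z=n_z$ and $v_{z_0}=j/d$. This defines a coloring $c$ with $\mathcal A_c=\mathcal A$ and $\mathcal K_c=\mathcal K$.

The generator $s$ fixed in 3.4 is an affine function of $s'$ over $\mathcal K$. So $\phi(s)-s=\sum b_ix^{p^i}$ with $b_i\in\mathcal K_c$. If $b_i\ne0$, then $b_i/s$ is homogeneous of degree $p^ie$. Hence $p^ie$ is admissible and $b_i/s\in Kg_{p^ie}\chi^{p^ie}$. Therefore $\phi$ has the form (3.2). ∎

## 4. Additive group actions of horizontal type

We fix a coloring $c$ of $K_0$ and an action $\phi=\phi_{c,e,\lambda}$, and we determine when $\alpha$ is a morphism.

**Definition 4.1.** The *depth* of a valuation $w$ of $K_0=K(t)$ is
$$\tau(w)=\sup_{a\in\bar K}\bar w(1-a/t)\in[0,\infty],$$
where $\bar w$ extends $w$ to $\bar K(t)$. It does not depend on $\bar w$, since all extensions are conjugate.

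For a nonconstant $G\in K[t]$, let $G^{[j]}$ be its $j$-th Hasse derivative. The Newton polygon of $G(t(1+y))=\sum_j t^jG^{[j]}y^j$ gives
$$\tau_G(w):=\max_{G(a)=0}\bar w(1-a/t)=\max_{j\ge1}\frac{w(G)-w(t^jG^{[j]})}{j}.\tag{4.1}$$
These numbers are familiar from the theory of minimal pairs and key polynomials [APZ, No]. We include the short arguments needed to compute the depth.

**Lemma 4.2.** *Let $(w,v)\in\mathcal P(X)$.*

(i) *If $w$ is $0$, $\operatorname{ord}_{z_0}$ or $\operatorname{ord}_{z_\infty}$, then $\tau(w)=0$. For any other closed point $z$ we have $\tau(\operatorname{ord}_z)=1/\varepsilon_z$, where $\varepsilon_z$ is the inseparable degree of $z$ over $K$.*

(ii) *If $w|_K\ne0$, there are $G_1,G_2\in K[t]$ such that $w(G_1/G_2)=0$ and the residue of $G_1/G_2$ is transcendental over the residue field of $w|_K$. For any such pair, $\tau(w)=\tau_{G_1G_2}(w)$.*

(iii) *Suppose that $p=1$, that $w|_K\neq0$, and that $w=\operatorname{ord}_Z$ for a prime divisor $Z$ of a normal model of $K_0$. Then $\tau(w)=-\operatorname{ord}_Z(t\,\partial/\partial t)$.*

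*Proof.* Assertion (i) follows from the definition.

(ii) Put $n=\operatorname{trdeg}_{\mathbf k}K_0$. The residue field of $w$ has transcendence degree $n-1$ by 2.2, and that of $w|_K$ has transcendence degree at most $n-2$. This gives the existence of $f=G_1/G_2$.

Suppose that some $b\in\bar K$ satisfies $\bar w(t-b)>\bar w(t-a)$ for all roots $a$ of $G_1G_2$. Then each $(t-a)/(b-a)$ has residue $1$. So $f$ has the same residue as $f(b)\in\bar K$, which contradicts transcendence.

(iii) Let $\vartheta=t\,\partial/\partial t$ and $r=\operatorname{ord}_Z\vartheta$, and let $\pi$ be a uniformizer at $Z$. The field $K$ contains an element $\pi^hu$ with $h\ne0$ and $u$ a unit. Hence $\vartheta\pi/\pi=-\vartheta u/(hu)$ has value at least $r$. It follows that
$$r=\min_{f\in K_0^\star}w(\vartheta f/f).$$
The identity $\vartheta G/G=\sum_{G(a)=0}(1-a/t)^{-1}$ now gives $r\ge-\tau(w)$. Conversely, $j!\,G^{[j]}=(\partial/\partial t)^jG$ gives $w(t^jG^{[j]})\ge w(G)+jr$. By (4.1), $\tau_G(w)\le-r$ for all $G$. ∎

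We extend any valuation $\nu$ of $F$ to $F(x)$ by the Gauss rule $\nu(\sum a_jx^j)=\min\nu(a_j)$, and we put $\nu^\phi=\nu\circ\phi$. This is the usual averaging of a valuation over a group, as in [LV]. The next lemma computes it and explains the term $\tau(w)/q$ in (1.1).

**Lemma 4.3.** *Let $\nu=(w,v)\in\mathcal V$ and put*
$$r=\nu(\beta)=\min_{\lambda_i\ne0}\big(w(\lambda_ig_{p^ie})+\langle p^ie,v\rangle\big).$$
*Then $\nu^\phi\in\mathcal V$. For $m\in M$ and nonzero $G\in K[t]$ we have*
$$\begin{aligned}\nu^\phi(\xi_m)&=\nu(\xi_m)+d\langle m,v_{z_0}\rangle\min(0,r),\\ \nu^\phi(G)&=w(G)+\sum_{G(a)=0}\min\big(0,\ \min(qr,dr)-\bar w(1-a/t)\big),\end{aligned}\tag{4.2}$$
*where roots are counted with multiplicity. In particular, $\nu^\phi=\nu$ if and only if $r\ge\tau(w)/q$.*

*Proof.* If $f\in\mathcal A_c$ has homogeneous components $f_m$, then
$$\nu^\phi(f)=\min_{j,m}\nu(\partial^{(j)}f_m)=\min_m\nu^\phi(f_m).$$
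Clearing homogeneous denominators, we get $\nu^\phi\in\mathcal V$. Since $\beta$ has no constant term, $\nu(1+\beta)=\min(0,r)$. This gives the first formula.

Write $\phi(t)=t(1+\gamma)$, so that
$$\gamma=(1+\beta)^d-1=\big((1+\beta)^{d/q}-1\big)^q.$$
If $r<0$, then $\nu(\gamma)=dr$. If $r\ge0$, the polynomial $((1+\beta)^{d/q}-1)/\beta\in F[x]$ has coefficients of nonnegative value, and its constant term $d/q$ is nonzero in $\mathbf k$. Hence $\nu(\gamma)=qr$. In both cases $\nu(\gamma)=\min(qr,dr)$.

Now apply the Gauss extension of $(\bar w,v)$ to
$$\frac{\phi(G)}G=\prod_{G(a)=0}\Big(1+\frac{\gamma}{1-a/t}\Big).$$
As $\gamma$ has no constant term, this gives the second formula.

Thus $\nu^\phi$ and $\nu$ agree on $K_0$ exactly when $\min(qr,dr)\ge\tau(w)$. Since $\tau(w)\ge0$, this is equivalent to $r\ge\tau(w)/q$, and then they also agree on the $\xi_m$. ∎

**4.4.** We define $\Phi_c(m)$ by (1.1) for every coloring $c$ of $K_0$. By Lemma 4.3, we have $\lambda\in\bigoplus_i\Phi_c(p^ie)$ if and only if $\nu^\phi=\nu$ for every uncolored $\nu\in\mathcal P(X)$.

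Note also that $(\mu^\phi)^{\mathbb T}=(\mu^{\mathbb T})^\phi$ for every valuation $\mu$ of $F$. Indeed, both sides lie in $\mathcal V$ and agree on the homogeneous elements of $\mathcal A_c$.

The inequalities (1.1) govern the action near the identity of $\mathbb G_a$.

**Lemma 4.5.** *The map $\alpha$ is defined at every point of $\{0\}\times X$ if and only if $\lambda\in\bigoplus_i\Phi_c(p^ie)$.*

*Proof.* Suppose that $\alpha$ is defined along $\{0\}\times X$. It is the identity there. Let $\nu=(w,v)\in\mathcal P(X)$ have valuation ring $(\mathcal O,\mathfrak m)$. Then $\phi(\mathcal O)\subset\mathcal O[x]_{(\mathfrak m,x)}$, so $\nu^\phi$ is nonnegative on the discrete valuation ring $\mathcal O$. Hence $\nu^\phi$ is a scalar multiple of $\nu$. There are three cases.

- If $\nu$ is nontrivial on $\mathcal K_c$, the scalar is $1$, because $\phi$ fixes $\mathcal K_c$.
- If $\nu$ is trivial on $\mathcal K_c$ and $\nu(s)<0$, then $w=\operatorname{ord}_{z_\infty}$ and $\nu(\beta)=-\nu(s)>0=\tau(w)$. So $\nu^\phi=\nu$ by Lemma 4.3.
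- If $\nu$ is trivial on $\mathcal K_c$ and $\nu(s)\ge0$, then $\nu\ge0$ on $\mathcal A_c$. It is positive on exactly one of the comaximal elements $s,\pi_z$ of (3.1). So $\nu$ is a color.

By 4.4, this gives $\lambda\in\bigoplus_i\Phi_c(p^ie)$.

Conversely, assume this condition. Let $U$ be a stable affine open set, let $f\in\mathbf k[U]$ be homogeneous, and let $\nu\in\mathcal P(X)$ have its center in $U$ and valuation ring $\mathcal O$. Using (3.1), write $f=f_1/f_2$ with $f_1,f_2\in\mathcal A_c$ homogeneous and without common factor.

If $\nu$ is uncolored, then $\nu^\phi=\nu$, so $\phi(f_1)/f_1$ and $\phi(f_2)/f_2$ lie in $1+x\mathcal O[x]$. If $\nu$ is a color, then $\phi(f_1),\phi(f_2)\in\mathcal A_c[x]\subset\mathcal O[x]$ and $\nu(f_2)=0$. In both cases $\phi(f)\in\mathcal O[[x]]$. The nonzero coefficients of $\phi(f)$ are homogeneous, so 2.2 gives
$$\phi(\mathbf k[U])\subset\mathbf k[U][[x]].$$

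Let $R$ be the local ring of $\mathbb G_a\times X$ at a point of $\{0\}\times U$, and let $\hat R$ be its $x$-adic completion. By faithful flatness, $\phi(\mathbf k[U])\subset F(x)\cap\hat R=R$. So $\alpha$ is defined at that point. ∎

To pass from a neighborhood of the identity to the whole group, we translate by a generic element, as in Weil's theory of birational group laws.

**Lemma 4.6.** *Assume that $\alpha$ is defined along $\{0\}\times X$. Then $\alpha$ is a morphism if and only if*
$$\nu^\phi\in|X|\ \Longrightarrow\ \nu\in|X|\qquad\text{for all }\nu\in\mathcal V.\tag{4.3}$$

*Proof.* If $\alpha$ is a morphism, then $(x,\zeta)\mapsto(x,\alpha(x,\zeta))$ is an automorphism of $\mathbb G_a\times X$. It carries the Gauss extension of $\nu$ to a valuation that vanishes on $x$ and restricts to $\nu^\phi$ on $F$. If $\nu^\phi\in|X|$, this valuation has a center on $\mathbb G_a\times X$. Hence so does the Gauss extension of $\nu$, and $\nu\in|X|$.

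Conversely, assume (4.3). By 2.1 and 4.4, the same implication about centers holds for all valuations of $F$. Let $\Omega$ be the domain of $\alpha$, and put
$$\Omega'=\{(y,\zeta)\in\Omega\mid(-y,\alpha(y,\zeta))\in\Omega\}.$$
This open set contains $\{0\}\times X$. So it contains the generic point of every fiber of $\mathbb G_a\times X\to X$.

Let $\eta$ be a closed point of $\mathbb G_a\times X$, and let $\mu$ be a discrete valuation of $F(x)$ centered at $\eta$. Put $\mu_0=\mu|_F$ and $\mu_1=\mu\circ\phi_x$. Extend $\mu$ to $F(x,y)$ by the Gauss rule in $y$, and let $R$ be its valuation ring. As $\mu(x)\ge0$, this extension also obeys the Gauss rule in $x+y$. Therefore
$$\mu_0^\phi=\mu\circ\phi_{x+y}=\mu_1^\phi.$$

Since $\mu_0$ has a center, the inclusion $F\subset F(x,y)$ defines an $R$-point $\zeta_0$ of $X$. The $R$-point $(x+y,\zeta_0)$ sends the closed point to the generic point of a fiber, so it lies in $\Omega'$. Its image $\zeta_2=\alpha(x+y,\zeta_0)$ shows that $\mu_1^\phi$ has a center. By hypothesis $\mu_1$ has a center, so $\phi_x$ defines an $R$-point $\zeta_1$ of $X$.

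The $R$-point $(y,\zeta_1)$ lies in $\Omega'$ for the same reason. The points $\alpha(y,\zeta_1)$ and $\zeta_2$ agree generically, hence are equal because $X$ is separated. So $(-y,\zeta_2)$ lies in $\Omega$. Consequently the composite
$$(y,x,\zeta)\mapsto\alpha\big(-y,\alpha(x+y,\zeta)\big)$$
is defined at the center $\eta'$ of $\mu$ on $\mathbb G_a\times\mathbb G_a\times X$. As a rational map it equals $\alpha(x,\zeta)$. The point $\eta'$ lies over $\eta$, and $F(x)\cap\mathcal O_{\eta'}=\mathcal O_\eta$ by faithful flatness. Hence $\alpha$ is defined at $\eta$. ∎

We can now prove the classification.

**Theorem 4.7.** *Let $X$ be a $\mathbb T$-variety of any complexity over any field. Formula (3.2) gives a bijection between the horizontal $\mathbb G_a$-actions on $X$ and the triples $(c,e,\lambda)$ satisfying the following conditions.*

(i) *$c$ is a coloring of $X$, and $e\in M$.*

(ii) *$\lambda$ is a nonzero element of $\bigoplus_i\Phi_c(p^ie)$.*

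(iii) *The support $|X|$ contains its inverse image under the map $\nu\mapsto\nu^\phi$ given by (4.2).*

*If $X$ is proper over an affine variety, then* (iii) *follows from* (i) *and* (ii).

*Proof.* By Proposition 3.5 and Lemmas 4.5 and 4.6, the horizontal actions correspond to the triples satisfying (ii) and (iii) in which $c$ is a coloring of $K_0$. We check that $c$ is then a coloring of $X$.

Let $\nu$ be a color. For homogeneous $f\in\mathcal A_c$, the polynomial $\phi(f)$ has coefficients in $\mathcal A_c$, and its leading coefficient is a unit of $\mathcal K_c$. So $\nu^\phi=0$. By (iii), $\nu$ has a center, whose closure is a $\mathbb T$-stable subvariety $Z\ne X$. The center of $\nu^\phi$ is the generic point of $\overline{\mathbb G_a\cdot Z}$, so $\mathbb G_a\cdot Z$ is dense. Hence $Z$ is a divisor and $\nu\in\mathcal P(X)$.

Finally, let $X$ be proper over an affine variety. By the valuative criterion, $|X|$ consists of the elements of $\mathcal V$ that are nonnegative on $\Gamma(X,\mathcal O_X)$. Condition (i) gives $\Gamma(X,\mathcal O_X)\subset\mathcal A_c$. On $\mathcal A_c$ we have $\nu^\phi\le\nu$, since $f$ is the constant term of $\phi(f)$. This gives (iii). ∎

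**Remark 4.8.** Put $v_{\deg}=\sum_{z\ne z_\infty}\deg(\pi_z)\,v_z$. For an uncolored pair $(w,v)$ with $w|_K=0$, Lemma 4.2 (i) turns (1.1) into a condition on $m$ alone:
$$\begin{aligned}\langle m,v\rangle&\ge0&&\text{if }w=0,\\ q\,\varepsilon_z\langle m,v-v_z\rangle&\ge1&&\text{if }w=\operatorname{ord}_z,\ z\ne z_0,z_\infty,\\ d\,\langle m,v-v_{z_0}\rangle&\ge1&&\text{if }w=\operatorname{ord}_{z_0},\\ d\,\langle m,v+v_{\deg}\rangle&\ge-1&&\text{if }w=\operatorname{ord}_{z_\infty}.\end{aligned}\tag{4.4}$$
In complexity one there are no other pairs. The last three lines are then the conditions (B), $(C_0)$, $(C_\infty)$ of [La, 5.6.15], with the factor $\varepsilon_z$ found in [La2].

The next example shows that the depth cannot be replaced by the formula of Lemma 4.2 (iii) in positive characteristic, even for affine space.

**Example 4.9.** Let $p>1$, and let $\mathbb G_m$ act by scalars on $X=\operatorname{Spec}\mathbf k[u_0,u_1,u_2]$. Take
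$$\chi=u_0,\qquad t=u_1/u_0,\qquad h=t^p-u_2/u_0,\qquad K=\mathbf k(h),\qquad v_z=0.$$
Then $d=1$ and $g_m=1/t$. The uncolored pairs coming from $\operatorname{Spec}\mathbf k[h,t]$ have depth $0$ and impose $\lambda_i\in\mathbf k[h]$.

The remaining pair is $(w,1)$, where $w$ is the order along the line $u_0=0$ of $\mathbb P^2$. We have $w(t)=-1$ and $w(h)=-p$. Lemma 4.2 (ii), applied to $u_2/u_1=(t^p-h)/t$, gives $\tau(w)=1-1/p$. So $\Phi_c(m)$ consists of the polynomials in $h$ of degree at most $m/p$. The actions with this coloring are
$$(u_0,u_1,u_2)\mapsto(u_0,\ u_1+u_0b,\ u_2+u_0b^p),\qquad b=\sum_i\lambda_i(h)\,(u_0^ex)^{p^i},$$
with $p\deg\lambda_i\le p^ie$.

On the other hand, $t\,\partial/\partial t$ has order $0$ along the line. Using this value in place of the depth would allow $e=-1$ and $b=x/u_0$. That rational action is not regular, although its vector field $\partial/\partial u_1$ is.

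**Remark 4.10.** The vertical actions are obtained in the same way. They correspond to the case $M/L\simeq\mathbb Z$ in the proof of Proposition 3.5, which gives
$$\phi(f\chi^m)=f\chi^m(1+\lambda\chi^ex)^{\langle m,\rho\rangle},\qquad\rho\in N,\quad\langle e,\rho\rangle=-1,\quad\lambda\in K_0^\star.$$
The only color is $(0,\rho)$, and
$$(w,v)^\phi=\big(w,\ v+\min(0,w(\lambda)+\langle e,v\rangle)\,\rho\big).$$
The proofs of 4.5–4.7 apply, with (1.1) replaced by $w(\lambda)+\langle e,v\rangle\ge0$. One recovers the descriptions of [De] and [Li2].

Since the coloring is determined by the action, the classification descends to non-split tori.

**Corollary 4.11.** *Let $\mathbf G$ be a torus split by a finite Galois extension $E/\mathbf k$ with group $\mathfrak S$. Let $\mathbf G$ act on a variety $X$, proper over an affine variety, such that $X_E$ is a $\mathbf G_E$-variety. Then the coloring and the degree of a horizontal action on $X$ are $\mathfrak S$-invariant. For each invariant pair $(c,e)$, with $c$ a coloring of $X_E$, the corresponding actions on $X$ are the nonzero elements of a $\mathbf k$-form of the $E$-vector space $\bigoplus_i\Phi_c(p^ie)$.*

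*Proof.* The actions on $X$ are the $\mathfrak S$-invariant actions on $X_E$. This gives the first assertion. Let $(c,e)$ be invariant and let $g\in\mathfrak S$. Then $g^{-1}(s)=\kappa s+\kappa'$ with $\kappa,\kappa'\in\mathcal K_c$, and
$$(g\phi g^{-1})(s)-s=g\big(\kappa\,(\phi(s)-s)\big).$$
So $\mathfrak S$ acts semilinearly on $\bigoplus_i\Phi_c(p^ie)$, and Speiser's lemma applies. ∎

## 5. Rings of invariants and the case of complexity two

In this section $X=\operatorname{Spec}A$ is affine and $c$ is a coloring of $X$. Put $L=\{m\in M\mid\langle m,v_{z_0}\rangle\in\mathbb Z\}$, and $\varphi_m=\prod_{z\ne z_\infty}\pi_z^{-\langle m,v_z\rangle}$ for $m\in L$. By 2.2, the ring $B_c=A\cap\mathcal K_c$ is
$$B_c=\bigoplus_{m\in L}\big\{f\in K\ \big|\ w(f\varphi_m)+\langle m,v\rangle\ge0\text{ for all }(w,v)\in\mathcal P(X)\big\}\,\varphi_m\chi^m.$$
This ring decides whether the coloring comes from an action.

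**Corollary 5.1.** *Every action with coloring $c$ has ring of invariants $B_c$. Such an action exists if and only if $\operatorname{Frac}B_c=\operatorname{Frac}\mathcal K_c$.*

*Proof.* The first assertion follows from Proposition 3.5. Suppose that an action exists. The ideal of denominators in $A$ of an element of $\mathcal K_c$ is nonzero and $\mathbb G_a$-stable, so it contains a nonzero invariant. Hence the two fields are equal.

Conversely, assume that they are equal, and let $S$ be the set of homogeneous elements of $B_c$. Then $\mathcal K_c\subset S^{-1}A\subset\mathcal K_c[s]$. The normal ring $S^{-1}A$ contains a homogeneous element of positive degree in $s$, whose leading coefficient is a unit. So $s$ is integral over $S^{-1}A$, and $S^{-1}A=\mathcal K_c[s]$.

Apply the action $s\mapsto s+x$ to a finite set of generators of $A$, and let $b\in S$ be a common denominator of the coefficients obtained. Then $s\mapsto s+bx$ is a normalized action that preserves $A$ and has coloring $c$. ∎

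**5.2.** Assume from now on that $X$ has complexity two. Then $K$ is the function field of a regular projective curve $\bar W$. A pair $(w,v)\in\mathcal P(X)$ *lies over* $y\in\bar W$ if $w|_K=n_w\operatorname{ord}_y$ with $n_w>0$.

Compare $X$ with $\bar W\times\mathbb P^1\times\mathbb T$. By 2.2, finitely many pairs lie over each point. Over almost every point there is exactly one, formed by the Gauss valuation and $v=0$. So the points over which some pair lies form an open curve $W\subset\bar W$. We define $\mathbb Q$-divisors on $W$ by
$$\mathfrak R(m)=\sum_{y\in W}\min\frac{w(g_m)+\langle m,v\rangle-\tau(w)/q}{n_w}\cdot y,\qquad\mathfrak E(m)=\sum_{y\in W}\min\frac{w(\varphi_m)+\langle m,v\rangle}{n_w}\cdot y.$$
The minima are taken over the pairs lying over $y$, and $m\mapsto w(\varphi_m)$ is extended linearly to $M_{\mathbb Q}$.

Let $\omega\subset M_{\mathbb Q}$ be the cone defined by $w(\varphi_m)+\langle m,v\rangle\ge0$ for the pairs with $w|_K=0$. It is polyhedral, since almost all of these pairs are colors and impose nothing.

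With this notation, the classification reduces to divisors on a curve.

**Theorem 5.3.** *Let $X$ be an affine $\mathbb T$-variety of complexity two and let $c$ be a coloring of $X$.*

(i) *If $m$ is admissible and satisfies (4.4), then $\Phi_c(m)=H^0(W,\mathcal O_W(\lfloor\mathfrak R(m)\rfloor))$. Otherwise $\Phi_c(m)=0$. Moreover,*
$$B_c=\bigoplus_{m\in\omega\cap L}H^0\big(W,\mathcal O_W(\lfloor\mathfrak E(m)\rfloor)\big)\,\varphi_m\chi^m.$$

(ii) *An action with coloring $c$ exists if and only if $\omega$ has nonempty interior and either $W$ is affine or $\deg\mathfrak E(m)>0$ for some $m\in\omega$.*

(iii) *In that case, the ring of invariants is finitely generated if and only if either $W$ is affine, or every divisor $\mathfrak E(m)$ of degree zero with $m\in\omega$ has a nonzero multiple that is principal.*

*Proof.* Assertion (i) is obtained by grouping the inequalities according to the points of $W$.

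(ii) We apply Corollary 5.1. The condition on $\omega$ is necessary for the weights of $B_c$ to generate $L$. When $W$ is affine it is also sufficient, because all the graded pieces in (i) are then nonzero and $\operatorname{Frac}\mathbf k[W]=K$.

Let $W$ be projective. If $\deg\mathfrak E\le0$ on $\omega$, the quotient of two homogeneous elements of $B_c$ of equal degree is algebraic over $\mathbf k$. So $K\not\subset\operatorname{Frac}B_c$. Otherwise $\deg\mathfrak E$ is positive on a nonempty open subcone of $\omega$, and the Riemann–Roch theorem gives $\operatorname{Frac}B_c=\operatorname{Frac}\mathcal K_c$.

(iii) The map $\mathfrak E$ is concave and piecewise linear, so it is the evaluation of a polyhedral divisor. By [La, Theorem 4.6.3], the algebra of a polyhedral divisor on a regular curve is finitely generated in two cases. The first is when the curve is affine. The second is when the curve is projective, the degree is positive in the interior of the cone, and each value of degree zero has a principal nonzero multiple.

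This settles the affine case. In the projective case it gives sufficiency, when applied to the cone
$$\omega'=\{m\in\omega\mid\deg\mathfrak E(m)\ge0\}.$$
Conversely, suppose that $W$ is projective and $B_c$ is finitely generated. Its weight cone is closed and contains all $m\in\omega$ with $\deg\mathfrak E(m)>0$. By concavity these are dense in $\omega'$. So every $m\in\omega$ with $\deg\mathfrak E(m)=0$ has a positive multiple $m'$ such that $\lfloor\mathfrak E(m')\rfloor$ has a nonzero section. Then $\mathfrak E(m')$ is principal. ∎

In particular, finite generation holds when $\bar W$ is a projective line (compare [Ku]), and when $\mathbf k$ is algebraic over a finite field. In complexity one it always holds [La, La2]. The following variant of the classical examples of [Re, Wi] shows that the condition in (iii) can fail.

**Example 5.4.** Let $W$ be an elliptic curve with origin $o$ and a rational point $y$ of infinite order. The graph $\Gamma\subset W\times\mathbb P^1$ of a nonconstant function is an ample divisor, so its complement $Y$ is affine. Let $X$ be the $\mathbb G_m^2$-torsor over $Y$ given by the pullbacks of the divisors $m_1\cdot o+m_2\cdot(y-o)$. It is a smooth affine fourfold of complexity two.

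Take $K=\mathbf k(W)$, $z_\infty=\Gamma$ and $v_z=0$. Then $\omega=\mathbb Q^2$ and $\mathfrak E(m)=m_1\cdot o+m_2\cdot(y-o)$. By Theorem 5.3, this coloring comes from a horizontal action. Its ring of invariants is not finitely generated, because $\mathfrak E(0,1)$ has degree zero and is not torsion.
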